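\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{dhef}[theo]{Definition}
\newtheorem{ohss}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\mathfrak o}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dl}[1]{\,\frac{d#1}{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Dissociation of curved dislocations]{The dissociation of curved dislocations in the vector-valued Peierls--Nabarro model}
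\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study minimizers of the planar energies
\[
F_\eps(u)=\iint_{\Omega\times\Omega}\frac{\Gamma(x-x')[u(x)-u(x')]}{|x-x'|^3}\,dx\,dx'+\frac1\eps\int_\Omega W_\delta(u)\,dx,
\]
where $u$ is vector-valued, $\Gamma$ is an anisotropic quadratic form, and $W_\delta$ is a periodic potential with secondary wells of small height $\delta$. Under a stability condition on the Burgers vectors, we prove that a dislocation line, straight or curved, splits into two partial dislocations at distance $(k(\nu)+o(1))\eps/\delta$, with $k$ an explicit function of the normal. For isotropic face-centered cubic crystals the condition holds for every orientation and every Poisson ratio in $(-1,\frac12)$, and we obtain the classical formula for the width of a stacking fault ribbon. We also expand the energy of a straight dissociated dislocation up to a vanishing error.
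\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the fine structure of minimizers of non-local phase-field energies for dislocations. The functional is
\begin{equation}\label{F}
F_\eps(u)=\iint_{\Omega\times\Omega}\frac{\Gamma(x-x')[u(x)-u(x')]}{|x-x'|^3}\,dx\,dx'+\frac1\eps\int_\Omega W_\delta(u)\,dx .
\end{equation}
Here $\Omega\subset\R^2$ is a portion of a slip plane, $u:\Omega\to\R^m$ is the slip, and $\eps$ is the lattice spacing. The first term is the elastic energy, in the form used in \cite{KCO,CGM}. The potential vanishes on the lattice of Burgers vectors. It has further wells of height $\delta$, which describe stacking faults of energy $\gamma=\delta/\eps$ per unit area.

In a face-centered cubic (fcc) crystal, a dislocation with Burgers vector $b$ splits into two Shockley partials $b_1$, $b_2$, which bound a ribbon of stacking fault \cite{HS}. The classical value of its width is
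\begin{equation}\label{HL}
d=\frac{\mu|b_1|^2}{8\pi\gamma}\,\frac{2-\nu_{\rm P}}{1-\nu_{\rm P}}\left(1-\frac{2\nu_{\rm P}\cos2\beta}{2-\nu_{\rm P}}\right),
\end{equation}
where $\mu$ is the shear modulus, $\nu_{\rm P}$ the Poisson ratio, and $\beta$ the angle between $b$ and the line \cite[Chapter 10]{HLo}. Stacking fault energies are measured by observing $d$ and inverting this relation or its anisotropic version. The usual derivation postulates two straight parallel lines and balances the forces on them. Phase-field simulations produce such ribbons (see, e.g., \cite{HBGK}), but to our knowledge the formula has not been deduced from the minimization of \eqref{F}.

The variational theory of \eqref{F} has dealt mainly with the leading order $|\log\eps|$. The scalar case was treated in \cite{ABS,GM}. In the vector-valued case optimal transitions need not be one-dimensional \cite{CG}, and the line-tension limit was identified by Conti, Garroni and M\"uller \cite{CGM}. Secondary wells were recently added to the scalar isotropic model by Garroni and Palladino \cite{GP}, whose work is our starting point. They compute the $\Gamma$-limit for all rates of $\delta$. When $\delta\gg\eps|\log\eps|$ their recovery sequences rest in the secondary well on a layer of width comparable to $\eps/\delta$. The width cannot be determined at that order, because multiplying it by a constant changes the energy only by $O(1)$.

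We prove that the dissociation law holds for minimizers of \eqref{F}, with no ansatz on their shape. Suppose that $\delta\to0$, that $\delta\ge\eps^\alpha$ for some $\alpha<1$, and that $u_\eps$ are minimizers of energy $O(|\log\eps|)$. We allow applied stresses of order $|\log\eps|$, which are the ones that bend the limiting lines. Then, along all but a vanishing fraction of a limiting dislocation with a stable Burgers vector, $u_\eps$ consists of two parallel partials at distance
\[
\big(k(\nu)+o(1)\big)\frac\eps\delta,\qquad k(\nu)=2\int_{\Sp}\Gamma(\xi)b_1\cdot b_2\,|\xi\cdot\nu|\,d\xi ,
\]
where $\nu$ is the local normal to the line. In isotropic fcc crystals this is \eqref{HL}. This is our main result (Theorem \ref{thm:curved}). Since $\delta$ may vanish arbitrarily slowly, it includes ribbons that are only a large number of lattice spacings wide, however large the sample is.

The proof requires the energy per unit length up to $o(1)$, whereas $\Gamma$-convergence gives it up to $o(|\log\eps|)$. Expansions of this precision are known for point defects: see \cite{Kur,FG}, and \cite{BCGO} for partial dislocations in the cross-section of a lattice. For line defects they are known for nearly parallel Ginzburg--Landau filaments \cite{CJ,RSS}. One-dimensional symmetry for the vectorial Peierls--Nabarro model is proved in \cite{GLL} in a setting that reduces to a scalar equation. In our problem there is no maximum principle or rearrangement, and the cores of the partials are not known to be one-dimensional. The main new tool is a lower bound at each length scale whose errors are summable over all scales (Proposition \ref{prop:key}).

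\section{Formulation of the problem and main results}

Let $\Omega\subset\R^2$ be bounded and open and let $m\ge1$. The kernel $\Gamma$ is continuous, even and $0$-homogeneous on $\R^2\setminus\{0\}$, with values in the symmetric positive definite $m\times m$ matrices. We write $\Gamma(z)[p]=\Gamma(z)p\cdot p$. We denote by $F_\eps(u;A)$ the energy \eqref{F} with $A$ in place of $\Omega$.

Let $\cL\subset\R^m$ be a lattice of full rank, and let $S$ be a finite union of cosets of $\cL$, disjoint from $\cL$. For small $\delta\ge0$ the potentials $W_\delta$ are continuous and $\cL$-periodic, and for some $C\ge1$
\begin{equation}\label{W}
\begin{gathered}
C^{-1}\dist^2(\cdot,\cL\cup S)\le W_0\le C\dist^2(\cdot,\cL\cup S),\qquad W_0\le W_\delta\le W_0+C\delta,\\
W_\delta=W_0\ \text{ on }\{\dist(\cdot,\cL)<1/C\},\qquad W_\delta=W_0+\delta\ \text{ on }\{\dist(\cdot,S)<1/C\}.
\end{gathered}
\end{equation}
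An example is the potential $\min\{\dist^2(\cdot,\cL),\dist^2(\cdot,S)+\delta\}$ of \cite{GP}, and every $W_\delta$ is comparable to this one. In particular
\begin{equation}\label{W2}
\dist^2(p,\cL)\le C\delta^{-1}W_\delta(p),\qquad W_\delta(p+q)\le CW_\delta(p)+C|q|^2 .
\end{equation}
We fix $b\in\cL\setminus\{0\}$ and $b_1\in S$, and set $b_2=b-b_1$.

\subsection{Jump costs and core energies}

\begin{dhef}[Jump costs]
For $p\in\R^m$, $n\in\R^2$ and $\nu\in\Sp$ we set
\begin{gather*}
A(n)=\int_{\Sp}\Gamma(\xi)|\xi\cdot n|\,d\xi,\qquad \psi(p,n)=A(n)p\cdot p,\qquad X(p,\nu)=\int_{\Sp}\Gamma(\xi)[p]\sgn(\xi\cdot\nu)\,\xi\,d\xi,\\
k(\nu)=2A(\nu)b_1\cdot b_2,\qquad k_0(\nu)=2\int_{\Sp}\Gamma(\xi)b_1\cdot b_2\,|\xi\cdot\nu|\log|\xi\cdot\nu|\,d\xi .
\end{gather*}
\end{dhef}

Thus $\psi(p,\nu)$ is the line tension of a straight jump $p$ with normal $\nu$. We have $X(p,\nu)\cdot n\le\psi(p,n)$, with equality for $n=\nu$.

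The letter $\cV$ always denotes one of the two sets of wells $\cL$ and $\cL\cup S$. The \emph{steps} of $\cL$ are the ordered pairs $(a,a+b)$ with $a\in\cL$. The steps of $\cL\cup S$ are of two types, $(a,a+b_1)$ and $(a+b_1,a+b)$ with $a\in\cL$. A \emph{chain} is a sequence $p_0,\dots,p_N$ in which each $(p_{i-1},p_i)$ is a step.

\begin{dhef}[Stable splitting]\label{def:stable}
The splitting $b=b_1+b_2$ is \emph{stable at} $\nu\in\Sp$ if, for both choices of $\cV$, there are $\Phi:\cV\to\R^2$ and $\theta<1$ such that
\begin{align*}
\Phi(q)-\Phi(p)&=X(q-p,\nu)&&\text{if $(p,q)$ is a step},\\
(\Phi(q)-\Phi(p))\cdot n&\le\theta\,\psi(q-p,n)\quad\text{for all }n\in\R^2&&\text{if neither $(p,q)$ nor $(q,p)$ is a step}.
\end{align*}
\end{dhef}

The map $\Phi$ is a strict paired calibration in the sense of \cite{LM}. It rules out other splittings and the microstructures of \cite{CG}. Taking $(p,q)=(0,b)$ in $\cL\cup S$ gives Frank's rule $k(\nu)>0$. The condition holds in the cases of interest, as we check in Section \ref{sec:fcc}.

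\begin{prop}\label{prop:examples}
The splitting is stable at every $\nu$ in the following cases.
\begin{enumerate}
\item \emph{The scalar model:} $m=1$, $\Gamma=1$, $\cL=\Z$, $b=1$, $b_1\in(0,1)$, $S=b_1+\Z$. Here $k=8b_1b_2$.
\item \emph{The fcc slip plane:} $m=2$, the vectors $b_1,b_2$ have equal length and form an angle $\pi/3$, $\cL$ is the triangular lattice with shortest vector $b$, and $S=b_1+\cL$. We assume $a_0I\le A(n)\le a_1I$ for all $n\in\Sp$, with $a_1<2a_0$.
\end{enumerate}
The assumption in \emph{(2)} holds for isotropic elasticity with any $\nu_{\rm P}\in(-1,\frac12)$, and then $k(\nu)/\gamma$ is the width \eqref{HL}.
\end{prop}

A \emph{profile} from $p$ to $q$ with normal $\nu$ is a function $U\in L^2_{\rm loc}(\R^2;\R^m)$ that is periodic in the direction $\nu^\perp$, equals $p$ where $x\cdot\nu$ is sufficiently negative, and equals $q$ where $x\cdot\nu$ is sufficiently positive. The period and the width of the transition region are arbitrary. We denote this class by $\cP(p,q,\nu)$. For a periodic function $g$, we write $\av g$ for its integral over one period strip divided by the period. With $\Delta_zU=U(\cdot+z)-U$, the elastic energy per unit length at scale $r$ is
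\[
Q_r(U)=\frac1r\int_{\Sp}\av{\Gamma(\xi)[\Delta_{r\xi}U]}d\xi .
\]
The non-local term of \eqref{F} corresponds to $\int Q_r\,dr/r$. For $0<\vartheta\le1$, Young's inequality gives
\begin{equation}\label{young}
|Q_r(U)-Q_r(U')|\le\vartheta\,Q_r(U')+\frac C{\vartheta r}\av{|U-U'|^2}.
\end{equation}
A sharp straight jump has $Q_r=\psi(q-p,\nu)$ for all $r$. Hence every profile satisfies $Q_r(U)=\psi(q-p,\nu)+O(r^{-1/2})$ as $r\to\infty$.

\begin{dhef}[Core energies]
For $U\in\cP(p,q,\nu)$ let
\[
\cR_\delta(U)=\av{W_\delta(U)}+\int_0^\infty\big(Q_r(U)-\psi(q-p,\nu)\one_{r>1}\big)\dl r .
\]
The core energies of the perfect dislocation and of the two partials are
\[
c_\delta(\nu)=\inf_{\cP(0,b,\nu)}\cR_\delta,\qquad c^1(\nu)=\inf_{\cP(0,b_1,\nu)}\cR_0,\qquad c^2(\nu)=\inf_{\cP(b_1,b,\nu)}\cR_0 .
\]
\end{dhef}

\subsection{The dissociation theorems}

The ideal ribbon of width $d$ is
\[
\sigma^\nu_d(x)=b_1\one_{x\cdot\nu>0}+b_2\one_{x\cdot\nu>d}.
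\]
We measure the distance of $u$ from the ribbon of width $k(\nu)$, at the point $z$ and at scale $w$, by
\[
\cD_\nu(u;z,w)=\int_{\R^2}\min\big\{1,|u(z+wx)-\sigma^\nu_{k(\nu)}(x)|\big\}\,e^{-|x|}\,dx ,
\]
where $u$ is extended by zero outside its domain. For $u\in BV$ we use the notation $J_u$, $u^\pm$, $\nu_u$ of \cite{AFP}, with $\nu_u$ pointing towards $u^+$.

\begin{theo}[Dissociation law]\label{thm:curved}
Let $\delta=\delta_\eps\to0$, with $\delta_\eps\ge\eps^\alpha$ for some $\alpha\in(0,1)$. Let $\Omega'\subset\Omega$ be open and $\Lambda>0$. Assume that $u_\eps\to u\in BV(\Omega;\cL)$ in $L^1(\Omega)$, and that
\begin{equation}\label{min}
F_\eps(u_\eps)\le\Lambda|\log\eps|,\qquad F_\eps(u_\eps)\le F_\eps(u_\eps+\chi)+\Lambda|\log\eps|\,\|\chi\|_{L^1}
\end{equation}
for every $\chi$ compactly supported in $\Omega'$. Fix an integer $N\ge1$, a direction $e\in\Sp$, and $r_0>0$. Let $\Sigma$ be the set of points of $J_u\cap\Omega'$ at which $u^+-u^-=Nb$, the splitting is stable at $\nu_u$, and $e\cdot\nu_u\ne0$. Then, for $i=0,\dots,N-1$,
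\begin{equation}\label{concl}
\inf_{|r|<r_0}\cD_{\nu_u(x)}\Big(u_\eps-u^-(x)-ib\,;\ x+re,\ \frac\eps{\delta_\eps}\Big)\longrightarrow0
\end{equation}
in $\mathcal H^1$-measure with respect to $x\in\Sigma$.
\end{theo}

In words, most short segments crossing $\Sigma$ meet $N$ ribbons, each parallel to $\Sigma$ and of width $(k(\nu_u)+o(1))\eps/\delta_\eps$.

\begin{ohss}[Scope]
The second inequality in \eqref{min} holds for minimizers of $F_\eps(u)-|\log\eps|\int f\cdot u$ with $|f|\le\Lambda$ and arbitrary data outside $\Omega'$. No regularity, uniqueness or non-degeneracy of the limit is needed. In the scalar model the theorem covers the whole jump set. In the fcc plane it covers the multiples of the six shortest Burgers vectors. It says nothing about other jumps or about junctions. The condition $\delta_\eps\ge\eps^\alpha$ corresponds to $\ell<1$ in the subcritical regime of \cite{GP}.
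\end{ohss}

For straight dislocations we also determine the energy. Given $e$ with $e\cdot\nu>0$, we use the area-preserving coordinates $(t,y)$ defined by $x=t\nu^\perp+y\,e/(e\cdot\nu)$. Thus $y=x\cdot\nu$, and $t$ labels the lines parallel to $e$. For a profile with normal $\nu$, probabilities refer to $t$ uniformly distributed in a period.

\begin{theo}[Energy expansion and rigidity]\label{thm:straight}
Let the splitting be stable at $\nu$. Then $c^1,c^2$ are finite and continuous near $\nu$. Let $\delta_j\to0^+$ and $\nu_j\to\nu$.
\begin{enumerate}
\item We have
\[
c_{\delta_j}(\nu_j)=k(\nu_j)\log\frac{\delta_j}{k(\nu_j)}+c^1(\nu)+c^2(\nu)+k_0(\nu)+o(1).
\]
\item Let $U_j\in\cP(0,b,\nu_j)$ satisfy $\cR_{\delta_j}(U_j)-c_{\delta_j}(\nu_j)\to0$, and let $e\cdot\nu>0$. Then the infimum, over the points $z$ of the line $t$, of
\[
\cD_\nu(U_j;z,1/\delta_j)+\int_\R\min\big\{1,|U_j(z+re/\delta_j)-\sigma^\nu_{k(\nu)}(re)|^2\big\}\,dr
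\]
tends to zero in probability.
\end{enumerate}
\end{theo}

\subsection{The key estimate and strategy of the proof}

For a $\cV$-valued profile $v$ with normal $\nu$ we define
\[
P(z)=\av{\one_{\Delta_zv\ne0}},\qquad G(z)=2P(z)-P(2z),\qquad E(z)=\av{|\Delta_zv|^2\,\one_{(v(x),v(x+z))\text{ is not a step}}} .
\]
The function $P$ is even and subadditive, so $G\ge0$. We set
\[
P_r=\frac1r\int_{\Sp}P(r\xi)\,d\xi,\qquad G_r=\frac1r\int_{\Sp}G(r\xi)\,d\xi=2(P_r-P_{2r}),\qquad E_r=\frac1r\int_{\Sp\cap\{\xi\cdot\nu>0\}}E(r\xi)\,d\xi .
\]
We call $E_r$ the \emph{excess} at scale $r$.

\begin{prop}[Estimate at a single scale]\label{prop:key}
Let the splitting be stable at $\nu$, let $p_0,\dots,p_N$ be a chain in $\cV$, and let $v\in\cP(p_0,p_N,\nu)$ be $\cV$-valued. Then, for all $z\in\R^2$ and $r>0$,
\begin{gather}
|P(z)-Nz\cdot\nu|+\Big|\av{\Delta_zv\otimes\Delta_zv}-(z\cdot\nu)\sum_{i=1}^N(p_i-p_{i-1})^{\otimes2}\Big|\le CE(z),\label{flux}\\
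Q_r(v)\ge\sum_{i=1}^N\psi(p_i-p_{i-1},\nu)+cE_r-C\beta_r,\qquad \beta_r:=G_r+G_{2r}+\int_0^{4r}\frac{s^2}{r^2}\,G_s\dl s .\label{key}
\end{gather}
Stability is an open condition on $\nu$, and the constants $c,C>0$ are locally uniform in $\nu$.
\end{prop}

The errors in \eqref{key} telescope. Indeed, let $0<\rho\le r_1\le r_2$ and $\rho'\ge4r_2$. By Fubini's theorem, $\int_{r_1}^{r_2}\beta_r\,dr/r\le C\int_0^{\rho'}\min\{1,s/r_1\}^2G_s\,ds/s$. Since $0\le G_s=2(P_s-P_{2s})$, we obtain
\begin{equation}\label{tele}
\int_{r_1}^{r_2}\beta_r\dl r\le C\int_0^\rho\frac{s^2}{r_1^2}P_s\dl s+C\left(\int_\rho^{2\rho}P_s\dl s-\int_{\rho'}^{2\rho'}P_s\dl s\right).
\end{equation}
That a partition cannot have microstructure at many scales is the guiding idea of \cite{CGM}. Measuring this by a defect of monotonicity along lines, summed over scales, follows \cite{CKN}. The new point is that the error is \emph{linear} in the defect. This comes from a finite combinatorial statement, Lemma \ref{lem:three}.

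\subsubsection*{Strategy of the proof}
In lattice units the ribbon has width of order $w=1/\delta$. The energy sees the wells $\cL\cup S$ at scales $1\ll r\ll w$, and the wells $\cL$ at scales $r\gg w$. In Section \ref{sec:comp} we prove \eqref{key} and use it in both ranges. This bounds the total excess and shows that no energy is lost in these ranges. In Section \ref{sec:loc} we show how to cut out a piece of a dislocation at negligible cost. In Section \ref{sec:lb} we treat the two remaining scales: $r\sim1$ gives the core energies, and $r\sim w$ gives a strictly convex function of the width. The upper bound in Section \ref{sec:ub} completes the proof of Theorem \ref{thm:straight}. In Section \ref{sec:curved} we transplant mesoscopic pieces of a minimizer into almost optimal straight profiles, and deduce Theorem \ref{thm:curved} from rigidity.

From now on all normals are close to one at which the splitting is stable. The \emph{projection} of a function on $\cV$ is its composition with a fixed Borel nearest-point map that commutes with translations in $\cL$.

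\section{Compactness}\label{sec:comp}

\subsection{Proof of the estimate at a single scale}

\begin{lemma}\label{lem:three}
Let $f$ be a function on $\{-2,\dots,2\}^2$ such that $f(0,0)$, $f(1,0)$, $f(0,1)$ are distinct. Then its domain contains three points $a-h$, $a$, $a+h$ with $f(a)\notin\{f(a-h),f(a+h)\}$.
\end{lemma}

\begin{proof}
Suppose not. Then $f(a-h)\ne f(a)$ implies $f(a+h)=f(a)$. Call the three values $1,2,3$, in the given order. We get $f(2,0)=2$ and $f(0,2)=3$, so $f(1,1)\in\{2,3\}$. By symmetry we may assume $f(1,1)=2$. The pair $(0,1),(1,1)$ gives $f(2,1)=2$. The pair $(0,1),(1,0)$ gives $f(2,-1)=2$, and then the pair $(2,-1),(0,0)$ gives $f(-2,1)=1$. Now $(-2,1),(0,1),(2,1)$ carry the values $1,3,2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\textit{Step 1. Counting steps.} For each type of step there is a Lipschitz function $l:\cV\to\R$ that increases by $1$ along steps of that type and by $0$ along the other steps. To construct it, take a linear function equal to $1$ at $b$ and, if $\cV=\cL\cup S$, add a suitable constant on $b_1+\cL$. By translation invariance,
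\begin{equation}\label{transl}
\av{\Delta_z\,l(v)}=(l(p_N)-l(p_0))\,z\cdot\nu
\end{equation}
for every Lipschitz $l$. Since $\cV$ is uniformly discrete, $|l(q)-l(p)|\le C|q-p|^2$. So the measure per unit length of the points $x$ for which $(v(x),v(x+z))$ is a step of a given type equals $z\cdot\nu$ times the number of such steps in the chain, up to $CE(z)$. This proves \eqref{flux}.

Adding to $\Phi$ the counting functions multiplied by small vectors shows that stability is open, with uniform constants. We also note that $\Phi$ is Lipschitz. Indeed $|\Phi(q)-\Phi(p)|\le C|q-p|^2$, and two wells are joined by $O(|q-p|)$ jumps of bounded length.

\textit{Step 2. The flux between two phases is almost linear.} Orient each unordered pair of distinct wells as $(p,q)$, in such a way that it is a step when possible. Sums over $pq$ run over these pairs. Let
\[
\omega_{pq}(x,x')=\one_{v(x)=p,\,v(x')=q}-\one_{v(x)=q,\,v(x')=p},\qquad O_{pq}(z)=\av{\omega_{pq}(x,x+z)} .
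\]
The function $O_{pq}$ is odd. The identity $\omega_{pq}(x,x'')=\omega_{pq}(x,x')+\omega_{pq}(x',x'')$ holds whenever two of the three values of $v$ coincide. Hence
\begin{equation}\label{additive}
\sum_{pq}|O_{pq}(z+z')-O_{pq}(z)-O_{pq}(z')|\le3T(z,z'),
\end{equation}
where $T(z,z')=\av{\one_{v(x),\,v(x+z),\,v(x+z+z')\text{ are distinct}}}$. Moreover
\[
G(z)=\av{\one_{v(x-z)\ne v(x)}+\one_{v(x)\ne v(x+z)}-\one_{v(x-z)\ne v(x+z)}}\ge\av{\one_{v(x)\notin\{v(x-z),v(x+z)\}}} .
\]
Lemma \ref{lem:three}, applied to $f(a)=v(x+z-a_1z+a_2z')$, therefore gives
\begin{equation}\label{TG}
T(z,z')\le C\sum_{h\in\{-2,\dots,2\}^2}G(h_1z+h_2z').
\end{equation}

We now use an averaged form of the stability of Cauchy's equation (cf.\ \cite{Hy}). Let $\phi$ be a smooth radial probability density supported in $B_r$, with $\phi+r|\nabla\phi|\le Cr^{-2}$. Omitting the indices, set $\tilde O=O*\phi$. Since $O$ is odd, $\tilde O(0)=0$. Writing $\partial O(z,z')=O(z+z')-O(z)-O(z')$, we have
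\[
\tilde O(z)-O(z)=\int\partial O(z,z')\phi(z')\,dz',\qquad \nabla\tilde O(z)-\nabla\tilde O(0)=-\int\partial O(z,z')\nabla\phi(z')\,dz' .
\]
By \eqref{additive}, for $|z|=r$,
\[
\sum_{pq}|O_{pq}(z)-\nabla\tilde O_{pq}(0)\cdot z|\le\frac C{r^2}\int_{B_r}\Big(T(z,z')+\int_0^1T(\tau z,z')\,d\tau\Big)dz' .
\]
Insert \eqref{TG}, put $z=r\xi$, integrate in $\xi$ and divide by $r$. The terms with $h_2\ne0$ contribute at most $Cr^{-3}\int_{B_{4r}}G\le C\beta_r$. Those with $h_2=0$ contribute at most $C(G_r+G_{2r})+C\int_0^{2r}(s/r)^2G_s\,ds/s$. The map $O\mapsto(\pi r)^{-1}\int_{\Sp}O(r\xi)\xi\,d\xi$ recovers the gradient of a linear function, and is bounded by $r^{-1}\|O(r\,\cdot)\|_{L^1(\Sp)}$. We conclude that
\begin{equation}\label{linear}
\sum_{pq}\eta_{pq}\le C\beta_r,\quad\text{where}\quad n_{pq}=\frac1{\pi r}\int_{\Sp}O_{pq}(r\xi)\,\xi\,d\xi,\quad \eta_{pq}=\int_{\Sp}\Big|\frac{O_{pq}(r\xi)}r-n_{pq}\cdot\xi\Big|\,d\xi .
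\end{equation}

\textit{Step 3. Calibration.} Let $Q^{pq}$ and $E^{pq}$ be the contributions of the pair $\{p,q\}$ to $Q_r(v)$ and $E_r$. Thus $Q^{pq}=r^{-1}\int_{\Sp}\Gamma(\xi)[q-p]\av{|\omega_{pq}(x,x+r\xi)|}d\xi$. We claim that
\begin{equation}\label{pair}
Q^{pq}\ge(\Phi(q)-\Phi(p))\cdot n_{pq}+cE^{pq}-C\eta_{pq}.
\end{equation}
If $(p,q)$ is a step, then $|\omega_{pq}|-\sgn(\xi\cdot\nu)\omega_{pq}\ge0$. For $\xi\cdot\nu>0$ this is twice the indicator of the reversed step. Hence $Q^{pq}\ge X(q-p,\nu)\cdot n_{pq}+cE^{pq}-C\eta_{pq}$, which is \eqref{pair}.

If $(p,q)$ is not a step, then $Q^{pq}\ge cE^{pq}$. Since $\Phi$ is Lipschitz, $|(\Phi(q)-\Phi(p))\cdot n_{pq}|\le CQ^{pq}/|q-p|$. This gives \eqref{pair} when $|q-p|$ exceeds a suitable constant. For the remaining pairs, $\av{|\omega_{pq}|}\ge|O_{pq}|$ gives
\[
\theta Q^{pq}\ge\theta\psi(q-p,n_{pq})-C\eta_{pq}\ge(\Phi(q)-\Phi(p))\cdot n_{pq}-C\eta_{pq},
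\]
and the leftover $(1-\theta)Q^{pq}$ controls $E^{pq}$.

Finally, \eqref{transl} gives $\sum_{pq}(\Phi(q)-\Phi(p))O_{pq}(z)=(\Phi(p_N)-\Phi(p_0))\,z\cdot\nu$. Therefore
\[
\sum_{pq}(\Phi(q)-\Phi(p))\cdot n_{pq}=(\Phi(p_N)-\Phi(p_0))\cdot\nu=\sum_{i=1}^N\psi(p_i-p_{i-1},\nu).
\]
The sums converge absolutely because $v\in L^2_{\rm loc}$. Summing \eqref{pair} and using \eqref{linear} proves \eqref{key}.
\end{proof}

\subsection{Uniform bounds}

We treat two situations together. In both we set $\psi_r=0$ for $r<1$.
\begin{itemize}
\item[(I)] $\delta=0$, $w=\infty$, and $U\in\cP(p,q,\nu)$ with $(p,q)$ a step of $\cL\cup S$. For $r>1$ we set $\psi_r=\psi(q-p,\nu)$.
\item[(II)] $\delta>0$, $w=1/\delta$, and $U\in\cP(0,Nb,\nu)$. We set $\psi_r=N(\psi(b_1,\nu)+\psi(b_2,\nu))$ for $1<r<w$, and $\psi_r=N\psi(b,\nu)$ for $r>w$.
\end{itemize}
Here $E_r$ denotes the excess of the projection of $U$ on $\cL\cup S$ if $r<w$, and on $\cL$ if $r>w$. For $1\le L\le\infty$, with $L<\infty$ if $N>1$, let
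\[
M_L(U)=\av{W_\delta(U)}+\int_0^L(Q_r(U)-\psi_r)\dl r .
\]
In case (I), $M_\infty=\cR_0$. In case (II) with $N=1$,
\begin{equation}\label{MR}
M_\infty(U)=\cR_\delta(U)+k(\nu)\log w .
\end{equation}

\begin{prop}\label{prop:bounds}
There is $C$, independent of $U$, $\delta$ and $L$, such that $M_L(U)\ge-C$ and
\begin{equation}\label{bounds}
\av{W_\delta(U)}+\int_0^L|Q_r(U)-\psi_r|\dl r+\int_1^LE_r\dl r\le C\big(1+M_L(U)_+\big).
\end{equation}
In case \emph{(II)} with $N=1$, if $M_\infty(U)\le M$, $R\ge64$ and $w>R^2$, then
\begin{equation}\label{neck}
\int_{(R,w/R)\cup(Rw,\infty)}(Q_r(U)-\psi_r)\dl r\ge-\frac{C(M)}{\log R}.
\end{equation}
\end{prop}

\begin{proof}
We may assume $M_L<\infty$. Write $M_L=Z-Y$, where
\[
Z=\av{W_\delta(U)}+\int_0^L(Q_r(U)-\psi_r)_+\dl r,\qquad Y=\int_0^L(Q_r(U)-\psi_r)_-\dl r<\infty .
\]
Let $a=1$ and $v$ be the projection of $U$ on $\cL\cup S$; or, in case (II), let $a=w$ and $v$ be the projection on $\cL$. By \eqref{W} and \eqref{W2}, $\av{|U-v|^2}\le CaZ$. Let $R\ge64$, and let $I_a$ be $(R,\min\{w,L\})$ or $(Rw,L)$, respectively. For $r\in I_a$, we combine \eqref{key} with \eqref{young} for $\vartheta=(a/r)^{1/2}$ and obtain
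\begin{equation}\label{star}
Q_r(U)-\psi_r\ge cE_r-C\beta_r-C(1+Z)(a/r)^{1/2}.
\end{equation}
Again by \eqref{young},
\begin{equation}\label{PQ}
P_s(v)+E_s(v)\le CQ_s(v)\le C\big(Q_s(U)+aZ/s\big)\qquad\text{for all }s>0.
\end{equation}
If $I_a$ is not empty, apply \eqref{tele} with $r_1=aR$ and $\rho\in(a,a\sqrt R)$. By \eqref{PQ} the first term is at most $C(1+Z)/R$. Discard the negative term and average in $\rho$ with respect to $d\rho/\rho$. This gives
\begin{equation}\label{betasum}
\int_{I_a}\beta_r\dl r\le C+\frac{CZ}{\log R}.
\end{equation}
The part of $(1,L)$ outside the intervals $I_a$ has logarithmic length at most $2\log R$, and $(Q_r-\psi_r)_-\le C$. Thus $Y\le C\log R+CZ/\log R$. Fixing $R$ large gives $Y\le C+Z/2$. Hence $M_L\ge-C$ and $Y+Z\le C(1+(M_L)_+)$. The bound on the excess follows from \eqref{star} and \eqref{betasum} on the intervals $I_a$, and from \eqref{PQ} elsewhere.

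For \eqref{neck} we keep the negative term in \eqref{tele}. By \eqref{flux}, $P_s$ differs from a constant by at most $CE_s$. So the bracket in \eqref{tele} is at most $C\int_\rho^{2\rho}E_s\,ds/s+C\int_{\rho'}^{2\rho'}E_s\,ds/s$. Average in $\rho$ as before. For the interval $(R,w/R)$, average also in $\rho'\in(4w/R,w/2)$. For $(Rw,\infty)$, let $\rho'\to\infty$. By \eqref{bounds}, the integral of $\beta_r\,dr/r$ over both intervals is at most $C(M)/\log R$. Now \eqref{neck} follows from \eqref{star}.
\end{proof}

\begin{lemma}\label{lem:cont}
The core energies $c^1,c^2$ are finite and continuous near a stable normal.
\end{lemma}

\begin{proof}
They are bounded below by Proposition \ref{prop:bounds}, and bounded above by the energy of a mollified jump. For a competitor $U$ we have
\[
\cR_0(U)=\av{W_0(U)}+\int_{\R^2}\Gamma(z):\Xi(z)\,\frac{dz}{|z|^3},\qquad \Xi(z)=\av{\Delta_zU\otimes\Delta_zU}-\one_{|z|>1}|z\cdot\nu|\,b_i\otimes b_i .
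\]
Suppose $\cR_0(U)\le C$. Its projection $v$ satisfies $\av{|U-v|^2}\le C$. So \eqref{flux} gives $|\Xi(z)|\le C(E(z)+|z|^{1/2})$ for $|z|>1$ and $z\cdot\nu>0$. Since $\Xi$ is even, \eqref{bounds} implies $\int|\Xi(z)||z|^{-3}dz\le C$. Rotating the independent variable of $U$ rotates that of $\Xi$. It therefore changes $\cR_0(U)$ by at most $C$ times the modulus of continuity of $\Gamma$ at the angle of rotation.
\end{proof}

\subsection{Slices of a profile with small excess}

Write $p\preceq q$ if $p=q$ or there is a chain from $p$ to $q$. This is a partial order on $\cV$, and each well starts at most one step. Let
\[
\bar E(s)=s^{-3}\int_{|z|<s,\ z\cdot\nu>0}E(z)\,dz=\int_0^s\frac{r^3}{s^3}E_r\dl r .
\]

\begin{lemma}\label{lem:slices}
Let $\nu_j\to\nu$ and $e\cdot\nu>0$, let $p_0,\dots,p_N$ be a chain, and let $v_j\in\cP(p_0,p_N,\nu_j)$ be $\cV$-valued. Suppose that $\bar E(s_j)\to0$ for $v_j$, and that $H_j/s_j\to\infty$. Then there are periodic measurable functions $f^1_j\le\dots\le f^N_j$ with the following property. For every sequence $h_j=O(H_j)$,
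\begin{equation}\label{slices}
\frac1{H_j}\Big|\Big\{y:\ v_j(t+h_j,y)\ne p_0+\sum_{i=1}^N(p_i-p_{i-1})\one_{y>f^i_j(t)}\Big\}\Big|\to0\quad\text{in probability}.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $j$. The function $K(z)=\av{\one_{v(x)\not\preceq v(x+z)}}$ is subadditive, and $K\le CE$. Let $z\cdot\nu\ge\kappa|z|$ and $s/4\le|z|\le s/2$. Averaging $K(z)\le K(z')+K(z-z')$ over $z'\in B_{\kappa|z|/2}(z/2)$ gives
\begin{equation}\label{K}
K(z)\le C\kappa^{-2}\bar E(s)|z| .
\end{equation}
By subadditivity this holds for all $z$ in the same cone with $|z|\ge s/4$. In the same way, \eqref{flux} gives $P(z)\le Cs$ for $|z|\le s/2$.

Sample $v$ on each line parallel to $e$, at spacing $s/2$ and with a common random offset. Extend the samples to a piecewise constant function. By \eqref{K} with $z=se/2$, the expected number of consecutive samples that violate the order $\preceq$ tends to zero. By the bound on $P$, the expected measure of the set where the sampled function differs from $v$ is $O(s)$. Fix an offset for which both statements hold. On a line without violations the sampled function increases from $p_0$ to $p_N$, and this defines $f^1(t),\dots,f^N(t)$. On the other lines set $f^i=0$. We have proved \eqref{slices} for $h=0$.

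For general $h$, suppose that $f^i(t+h)>f^i(t)+2\kappa H$. Suppose also that on each of the lines $t$ and $t+h$, $v$ agrees with its step function outside a set of measure $\kappa H/4$. Then $v(t,y)\not\preceq v(t+h,y+\kappa H)$ for a set of $y$ of measure at least $\kappa H/2$. The vector with coordinates $(h,\kappa H)$ lies in a fixed cone, so by \eqref{K} this event has vanishing probability. The same holds with $t$ and $t+h$ exchanged. Thus $(f^i(t+h)-f^i(t))/H\to0$ in probability.
\end{proof}

\section{Localization}\label{sec:loc}

In this section we cut a rectangle out of an almost flat dislocation. We need two degrees of accuracy.

\begin{dhef}[Windows]\label{def:windows}
Let $\eps_j\to0$, $\nu_j\to\nu$ and $p,q\in\cV$. Functions $u_j:B_4\to\R^m$, with projections $v_j$ on $\cV$, are called \emph{windows} from $p$ to $q$ if
\[
u_j\to p+(q-p)\one_{x\cdot\nu>0}\ \text{ in measure},\qquad [u_j]^2_{H^{1/2}(B_4)}\le C|\log\eps_j|,
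\]
and there are $s_j$ with $s_j|\log\eps_j|\to0$ and
\begin{equation}\label{win}
\int_{B_4}|u_j-v_j|^2+s_j^{-2}\iint_{x,x'\in B_4,\ |x-x'|<s_j}|v_j(x)-v_j(x')|^2\le Cs_j .
\end{equation}
The windows are \emph{fine} if, in addition, $(p,q)$ is a step, $[u_j]_{H^{1/4}(B_4)}\le C$, and the second term in \eqref{win} is $o(s_j)$ when restricted to the pairs with $(x'-x)\cdot\nu_j>0$ for which $(v_j(x),v_j(x'))$ is not a step.
\end{dhef}

The symbol $\oo$ means $o(|\log\eps_j|)$ for windows and $o(1)$ for fine windows.

Fix $\lambda\in(0,1/10)$ and use orthonormal coordinates in which $\nu$ is a positive multiple of $(\lambda,1)$. For $|a|<\lambda$ we define
\[
D=(a,a)+(-1,1)\times(-4\lambda,4\lambda),\qquad \zeta=\min\{1,\dist(\cdot,\R^2\setminus D)/\eps_j\},\qquad D'=\{\zeta=1\}.
\]
The \emph{seam} is the set of pairs with $|x-x'|<1/4$ that are neither both in $D'$ nor both outside $D$. Let $\mathcal S(\varphi)$ be the integral of $|\varphi(x)-\varphi(x')|^2|x-x'|^{-3}$ over the seam.

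\begin{lemma}[Cutting]\label{lem:cut}
Given windows $u_j$, one can choose $a=a_j$, and lines $\Pi_j$ converging to $\{x\cdot\nu=0\}$, with the following property. Let $g_j$ be uniformly bounded and $C/\eps_j$-Lipschitz. Assume that $g_j$ equals $p$ and $q$ on the respective sides of the $\eta_j$-neighborhood of $\Pi_j$, where $\eta_j|\log\eps_j|\to0$. Then $\varphi_j=u_j-g_j$ satisfies
\begin{equation}\label{cut}
\mathcal S(\varphi_j)+\mathcal S(\zeta\varphi_j)+\frac1{\eps_j}\int_{D\setminus D'}|\varphi_j|^2+\int_{B_4}|\varphi_j|^2=\oo .
\end{equation}
For the conclusion with $o(|\log\eps_j|)$ one can take $\Pi_j=\{x\cdot\nu=0\}$.
\end{lemma}

\begin{proof}
We omit $j$, and constants may depend on $\lambda$. Let $\gamma=1/4$ for fine windows and $\gamma=1/2$ otherwise. The last term in \eqref{cut} is $\oo$ by compactness of the embedding of $H^\gamma$ in $L^2$, applied to $u$ or to $u/|\log\eps|^{1/2}$, respectively.

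\textit{Step 1. Choice of the sides.} Extend the sides of $D$ to four segments crossing $(-2,2)^2$. On each of them sample $v$ at spacing $s/2$, obtaining a piecewise constant function $\bar v$. Choose $a$ and the offsets of the samples uniformly at random. The following estimates hold in expectation; $n$ denotes the normal to the segment.
\begin{enumerate}
\item On each segment, $\int|u-\bar v|^2\le Cs$, and the sum of the squared jumps of $\bar v$ is at most $C$.
\item On each segment, $\int\min\{1,|u-p-(q-p)\one_{x\cdot\nu>0}|\}=o(1)$.
\item On each segment, $\int_{|h|<1/2}\int|u(x+hn)-u(x)|^2\,d\mathcal H^1(x)\,|h|^{-1-2\gamma}dh\le C[u]^2_{H^\gamma(B_4)}$.
\item The pairs with $|x-x'|<\eps$ contribute at most $C\eps|\log\eps|$ to $\mathcal S(u)$.
\item For fine windows, the number of jumps of $\bar v$ that violate $\preceq$, in the direction of increasing coordinate, is $o(1)$.
\end{enumerate}
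All of these follow from Fubini's theorem and Definition \ref{def:windows}. An increment in a coordinate direction is estimated by averaging over an intermediate point, as in \eqref{K}. In (5) we use that both coordinate vectors have positive product with $\nu$. By Markov's inequality we can fix $a$ and the offsets so that (1)--(5) all hold, with larger constants.

By (1) and (2), $\bar v$ has uniformly bounded variation and converges in measure to the limiting step function. It is therefore bounded and converges in $L^2$. Let $m_j$ be the integral of $|\varphi|^2$ over the parts of the segments in $[-\frac32,\frac32]^2$. With $\Pi=\{x\cdot\nu=0\}$ we obtain $m_j\to0$.

For fine windows, (5) shows that $\bar v$ is monotone for large $j$. Within $[-\frac32,\frac32]^2$ it is then constant on the horizontal segments, and it has exactly one jump, from $p$ to $q$, on each vertical segment. Let $\Pi$ be the line through these two jump points. Then $m_j\le C(s+\eta)$. In both cases $m_j|\log\eps|=\oo$.

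\textit{Step 2. The seam.} Let
\[
I=\int_{(-3/2,3/2)^2}\frac{|\varphi|^2}{\max\{\dist(x,\partial D),\eps\}}\,dx .
\]
Within distance $\kappa$ of a segment, compare $u$ and $g$ with their values at the nearest point of the segment. Using (3), we get
\[
I\le C\kappa^{2\gamma}[u]^2_{H^\gamma(B_4)}+Cm_j|\log\eps|+C(\kappa+\eta|\log\eps|)+\kappa^{-1}\|\varphi\|_{L^2(B_4)}^2 .
\]
Since $\kappa$ is arbitrary, $I=\oo$. This bounds the third term in \eqref{cut}.

Both points of a pair in the seam lie within $|x-x'|+\eps$ of $\partial D$. So the pairs with $|x-x'|\ge\eps$ contribute at most $CI$ to $\mathcal S(\varphi)+\mathcal S(\zeta\varphi)$. For the shorter pairs, the increments of $u$ are controlled by (4), those of $g$ contribute at most $C(\eta+\eps)$, and those of $\zeta$ contribute at most $CI$.
\end{proof}

If $W_\delta(p)=W_\delta(q)=0$, then \eqref{W2} and \eqref{cut} also give
\begin{equation}\label{layer}
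\frac1{\eps_j}\int_{D\setminus D'}\ \sup_{0\le\vartheta\le1}W_\delta(g_j+\vartheta\varphi_j)=\oo .
\end{equation}

\begin{lemma}[Selection of fine windows]\label{lem:select}
Let $p_0,\dots,p_N$ be a chain, let $\nu_j\to\nu$ and $e\cdot\nu>0$, and let $U_j\in\cP(p_0,p_N,\nu_j)$ have projections $v_j$ on $\cV$. Suppose that $H_j\to\infty$, that $s_j\log H_j/H_j\to0$, and that
\begin{equation}\label{select}
\begin{gathered}
\bar E(s_j)+\bar E(40H_j)\to0,\qquad \av{|U_j-v_j|^2}\le Cs_j,\\
\int_0^{8H_j}Q_r(U_j)\dl r\le C\log H_j,\qquad \int_0^\infty\min\Big\{\frac r{H_j},\frac{H_j}r\Big\}^{1/2}Q_r(U_j)\dl r\le C .
\end{gathered}
\end{equation}
Let $f^i_j$ be as in Lemma \ref{lem:slices}, and let $\kappa>0$. For large $j$ there are periodic sets $\cG_j\subset\R$, of probability at least $1-\kappa$, on which $f^{i+1}_j-f^i_j\ge10H_j$, with the following property. For any $t_j\in\cG_j$, let $z^i_j$ be the point with coordinates $(t_j,f^i_j(t_j))$. Then $u_j(x)=U_j(z^i_j+H_jx)$ are fine windows from $p_{i-1}$ to $p_i$ with $\eps_j=1/H_j$, and
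\begin{equation}\label{tail}
\int\frac{|u_j(x)|}{(1+|x|)^3}\,dx\le C .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $f^{i+1}_j-f^i_j<10H_j$ with probability bounded below along a subsequence, and let $z\in B_1(20\nu)$. By \eqref{slices}, on most of these lines the pair $(v_j(x),v_j(x+H_jz))$ spans at least two steps for a set of $y$ of measure at least $H_j$. Hence $\liminf E(H_jz)/H_j\ge c>0$. By Fatou's lemma this contradicts $\bar E(40H_j)\to0$. So the separation holds with probability tending to one.

Now let $t_j$ be random. The separation and \eqref{slices}, integrated in $h_j/H_j$, show that $u_j$ converges in measure to the required jump, in probability. The ball $B_{4H_j}(z^i_j)$ lies in the strip $|t-t_j|<CH_j$. The expected integral of a non-negative periodic function $g$ over this strip is $2CH_j\av g$. By scaling, \eqref{select} and \eqref{flux} therefore give all the bounds of Definition \ref{def:windows} in expectation, with $s_j/H_j$ in place of $s_j$. They also bound the expectation of
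\[
\int_{B_1}\int_{|z|>1}|\Delta_zu_j(x)|^2|z|^{-7/2}\,dz\,dx .
\]
Markov's inequality provides $\cG_j$. On $\cG_j$ the $u_j$ are bounded in $L^2(B_4)$, by the $H^{1/4}$ bound and convergence in measure. The last integral and the Cauchy--Schwarz inequality then give \eqref{tail}.
\end{proof}

\section{Lower bound}\label{sec:lb}

In this section $\delta_j=1/w_j\to0$, $\nu_j\to\nu$, and $U_j\in\cP(0,b,\nu_j)$ satisfy $M_\infty(U_j)\le C$. Let $v_j$ be the projection of $U_j$ on $\cL\cup S$. By \eqref{bounds}, $\int_1^{w_j}E_r\,dr/r\le C$. Pass to a subsequence along which $\int_1^nE_r\,dr/r$ converges for every integer $n$. If $H_j\le\sqrt{w_j}$ tends to infinity slowly enough, then
\begin{equation}\label{smalltail}
\lim_{\rho\to\infty}\limsup_{j\to\infty}\int_\rho^{40H_j}E_r\dl r=0 .
\end{equation}
Set $s_j=\sqrt{H_j}$. Then \eqref{smalltail}, \eqref{bounds} and \eqref{PQ} imply \eqref{select}.

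\subsection{The scale of the cores}

\begin{prop}\label{prop:core}
Along this subsequence,
\[
\liminf_{\rho\to\infty}\ \liminf_{j\to\infty}\left(\av{W_0(U_j)}+\int_0^\rho(Q_r(U_j)-\psi_r)\dl r\right)\ge c^1(\nu)+c^2(\nu).
\]
\end{prop}

\begin{proof}
\textit{Step 1. Choice of a piece of each partial.} Fix $\rho\ge4$ and small $\lambda,\kappa$. With a constant $C_0$ to be chosen, independent of these parameters, consider the non-negative density
\[
\mathsf e_j(x)=W_0(U_j(x))+\int_{|z|<\rho}\frac{\Gamma(z)[\Delta_zU_j(x)]}{|z|^3}\,dz+C_0\int\frac{|\Delta_zv_j(x)|^2}{|z|^3}\,dz .
\]
The last integral is over those $z$ with $\rho<|z|<H_j$ and $z\cdot\nu_j>0$ for which $(v_j(x),v_j(x+z))$ is not a step. Then
\begin{equation}\label{mean}
\av{\mathsf e_j}=\av{W_0(U_j)}+\int_0^\rho Q_r(U_j)\dl r+C_0\int_\rho^{H_j}E_r\dl r\le C\log\rho .
\end{equation}
Apply Lemma \ref{lem:select} with $e=\nu$. By averaging, there is $t_j\in\cG_j$ such that
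\[
\int_{|t-t_j|<(1+7\lambda)H_j}\mathsf e_j\le2H_j\,\frac{1+7\lambda}{1-\kappa}\av{\mathsf e_j}.
\]
Apply Lemma \ref{lem:cut} to the two windows at $t_j$. In the original variables this gives two disjoint rectangles $D^1_j$, $D^2_j$ in that strip. We claim that
\begin{equation}\label{claim}
\liminf_{j\to\infty}\frac1{2H_j}\int_{D^i_j}\mathsf e_j\ge c^i(\nu)+\psi(b_i,\nu)\log\rho-C\rho^{-1/2}\log\rho,
\end{equation}
with $C$ independent of $\rho,\lambda,\kappa$. The proposition follows by adding the two inequalities, letting $\lambda,\kappa\to0$, and using \eqref{mean} and \eqref{smalltail}.

\textit{Step 2. Periodic repetition of the piece.} We work in the variables of the window $u_j$, so that $\eps=1/H_j$. Let $\tilde\nu\to\nu$ be the normal to $\Pi_j$, and let $g$ be the jump across $\Pi_j$, mollified at scale $\eps$. Let $\tilde z$ be the chord of $\Pi_j$ between the vertical sides of $D$; its length is at least $2$. Define
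\[
\tilde U=g+\sum_{n\in\Z}(\zeta\varphi_j)(\cdot-n\tilde z).
\]
Then $\tilde U(\eps\,\cdot)$ is a competitor for $c^i(\tilde\nu)$. With $\tilde\psi=\psi(b_i,\tilde\nu)$, this means
\begin{equation}\label{competitor}
c^i(\tilde\nu)+\tilde\psi\log\rho\le\frac1\eps\av{W_0(\tilde U)}+\int_0^{\rho\eps}Q_r(\tilde U)\dl r+\int_{\rho\eps}^\infty(Q_r(\tilde U)-\tilde\psi)\dl r .
\end{equation}

Fix $\kappa'<\lambda/4$. Call a pair \emph{exceptional} if $|x-x'|<\kappa'$ and its points do not lie in the same translate $D'+n\tilde z$. The exceptional pairs contribute at most $C\kappa'+o(1)$ per period to $\iint|\tilde U(x)-\tilde U(x')|^2|x-x'|^{-3}$. For the translates of $\zeta\varphi_j$ this follows from \eqref{cut}. For $g$ it follows because an exceptional pair with $g(x)\ne g(x')$ lies within $C(|x-x'|+\eps)$ of an endpoint of a chord. On $D'$ we have $\tilde U=u_j$. Together with \eqref{layer}, this bounds the first two terms on the right of \eqref{competitor} by the corresponding parts of $(2H_j)^{-1}\int_{D^i_j}\mathsf e_j$, up to $C\kappa'+o(1)$.

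Let $\tilde v$ be the projection of $\tilde U$ on $\cL\cup S$, and let $\tilde E(z)$ be its excess function. We have $\av{|\tilde U-\tilde v|^2}\le C\eps\log\rho$. For $\rho\eps<r<\kappa'$, \eqref{young} and \eqref{flux} give
\[
Q_r(\tilde U)-\tilde\psi\le\frac Cr\int_{\Sp\cap\{\xi\cdot\nu_j>0\}}\tilde E(r\xi)\,d\xi+C(\eps/r)^{1/2}\log\rho .
\]
We may use the half-circle defined by $\nu_j$ here, because \eqref{flux} holds for every $z$ and the integrand of $Q_r$ is even in $\xi$. Integrate with respect to $dr/r$. If $C_0$ is large enough, the pairs that are not exceptional are accounted for by the last term of $\mathsf e_j$. The exceptional pairs contribute at most $C\kappa'+C\rho^{-1}\log\rho+o(1)$.

Finally, the $L^2$ distance per period between $\tilde U$ and the sharp jump tends to zero. By \eqref{young}, the scales $r>\kappa'$ contribute $o(1)$ to \eqref{competitor}. Letting $j\to\infty$ and then $\kappa'\to0$, and using Lemma \ref{lem:cont}, we obtain \eqref{claim}.
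\end{proof}

\subsection{The scale of the ribbon}

Write $k=k(\nu)$. A direct computation gives
\begin{equation}\label{Qsigma}
Q_r(\sigma^\nu_d)=\psi(b_1,\nu)+\psi(b_2,\nu)+J(d/r),\qquad J(\tau)=2\int_{\Sp}\Gamma(\xi)b_1\cdot b_2\,(|\xi\cdot\nu|-\tau)_+\,d\xi .
\end{equation}
The function $J$ is Lipschitz, $J(0)=k>0$, and $J=0$ on $[1,\infty)$. Moreover $\int_0^1(J(\tau)-k)\,d\tau/\tau=k_0(\nu)-k$, and the integral converges absolutely. For $d\ge0$ and $R\ge1$ let
\[
\mathcal F_R(d)=d+\int_{1/R}^RJ(d/r)\dl r-k\log R .
\]
Comparing $J$ with $k\one_{[0,1)}$ gives $\mathcal F_R(d)\ge d+k\min\{\log R,-\log d\}-C\ge-C'$. It also gives
\begin{equation}\label{Fd}
\lim_{R\to\infty}\mathcal F_R(d)=\mathcal F(d):=d-k\log d-k+k_0(\nu),\qquad \mathcal F(0)=+\infty .
\end{equation}
The only minimum point of $\mathcal F$ is $d=k$, and $\mathcal F(k)=k_0(\nu)-k\log k$.

Fix $e$ with $e\cdot\nu>0$. Apply Lemma \ref{lem:slices} with $w_j$ in place of $H_j$, and let $d_j=(f^2_j-f^1_j)/w_j$. Along a further subsequence, the law of $d_j$ converges to a probability measure $\varpi$ on $[0,\infty]$.

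\begin{prop}\label{prop:lb}
We have $\varpi(\{\infty\})=0$ and
\[
\liminf_{j\to\infty}M_\infty(U_j)\ge c^1(\nu)+c^2(\nu)+\int\mathcal F\,d\varpi .
\]
\end{prop}

\begin{proof}
By \eqref{W},
\[
\av{W_{\delta_j}(U_j)-W_0(U_j)}\ge\delta_j\av{\one_{v_j=b_1}}-C\delta_j\av{W_0(U_j)} .
\]
By \eqref{slices}, the lower limit of the right-hand side is at least the first moment of $\varpi$. In particular $\varpi(\{\infty\})=0$.

Fix $z\in\R^2$. In $\av{\Gamma(z)[\Delta_{w_jz}v_j]}$ we discard the points at which either of the two values of $v_j$ differs from the step function in \eqref{slices}. Since the integrand is non-negative,
\[
\liminf_{j\to\infty}\frac1{w_j}\av{\Gamma(z)[\Delta_{w_jz}v_j]}\ge\int\av{\Gamma(z)[\Delta_z\sigma^\nu_\tau]}d\varpi(\tau).
\]
Integrate over $1/R<|z|<R$ with weight $|z|^{-3}$, using Fatou's lemma. By \eqref{young} we may replace $v_j$ by $U_j$. With \eqref{Qsigma} we obtain
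\[
\liminf_{j\to\infty}\left(\av{W_{\delta_j}(U_j)-W_0(U_j)}+\int_{w_j/R}^{Rw_j}(Q_r(U_j)-\psi_r)\dl r\right)\ge\int\mathcal F_R\,d\varpi .
\]
The remaining terms of $M_\infty(U_j)$ are estimated by \eqref{neck} and by Proposition \ref{prop:core} with $\rho=R$. Let $R\to\infty$, and use \eqref{Fd} and Fatou's lemma.
\end{proof}

\section{Upper bound}\label{sec:ub}

\begin{prop}\label{prop:ub}
Let $\delta_j=1/w_j\to0$, $\nu_j\to\nu$ and $\tau>0$. There are $V_j\in\cP(0,b,\nu_j)$ with
\[
\limsup_{j\to\infty}M_\infty(V_j)\le c^1(\nu)+c^2(\nu)+\mathcal F(k)+\tau .
\]
They are uniformly bounded and uniformly Lipschitz, their period is independent of $j$, and they are constant on each side of the strip $|x\cdot\nu_j|\le Cw_j$.
\end{prop}

\begin{proof}
Choose competitors $U^i$ with $\cR_0(U^i)<c^i(\nu)+\tau/2$. By \eqref{young}, $\cR_0$ is continuous under $H^{1/2}$ perturbations supported in a fixed strip. So we may assume, after mollification, that the $U^i$ are smooth. After a small dilation of $U^2$ they have a common period. Rotate them to have normal $\nu_j$, which changes $\cR_0$ by $o(1)$, and set
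\[
V_j(x)=U^1(x)+U^2(x-kw_j\nu_j)-b_1 .
\]
By \eqref{W}, $\av{W_{\delta_j}(V_j)}=\av{W_0(U^1)}+\av{W_0(U^2)}+k+o(1)$. For $r<kw_j/2$ and large $j$ we have $Q_r(V_j)=Q_r(U^1)+Q_r(U^2)$. For $r>kw_j/2$, \eqref{young} gives $Q_r(V_j)=Q_r(\sigma^{\nu_j}_{kw_j})+O(r^{-1/2})$. By \eqref{Qsigma} and \eqref{Fd}, $M_\infty(V_j)=\cR_0(U^1)+\cR_0(U^2)+\mathcal F(k)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:straight}]
The assertion on $c^1,c^2$ is Lemma \ref{lem:cont}. By Propositions \ref{prop:lb} and \ref{prop:ub}, the infimum of $M_\infty$ over $\cP(0,b,\nu_j)$ converges to $c^1(\nu)+c^2(\nu)+\mathcal F(k)$. With \eqref{MR} this proves (1).

For a sequence as in (2), Proposition \ref{prop:lb} forces $\varpi$ to be the Dirac mass at $k$. Thus every subsequence has a further one along which $d_j\to k$ in probability. Take $z=(t,f^1_j(t))$. Both terms in (2) then tend to zero in probability, by \eqref{slices} and the bound $\av{|U_j-v_j|^2}\le C$.
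\end{proof}

\section{Curved dislocations}\label{sec:curved}

\subsection{Transplanting a piece of a minimizer}

Fix $\lambda=1/20$. The next lemma says that a piece of a minimizer can be inserted in a straight profile without increasing the energy of the latter.

\begin{lemma}\label{lem:transplant}
Let $u_j:\Omega_j\to\R^m$, with $B_4\subset\Omega_j$, be windows (or fine windows) from $0$ to $Nb$ for $\cV=\cL$. Suppose that they have finite energy, satisfy \eqref{tail} on $\Omega_j$, and satisfy
\begin{equation}\label{minj}
F_{\eps_j}(u_j;\Omega_j)\le F_{\eps_j}(u_j+\chi;\Omega_j)+\Lambda_j\|\chi\|_{L^1}\qquad\text{if }\operatorname{supp}\chi\subset B_2,
\end{equation}
with $\delta=\delta_j$ and $\Lambda_j=\oo$. Let $g_j$ be as in Lemma \ref{lem:cut}, and periodic along $\Pi_j$ with period tending to zero. Let $\tilde z_j$ be a period vector of $g_j$ with $10\le|\tilde z_j|\le11$. Then the profile $U_j=g_j+\sum_{n\in\Z}(\zeta\varphi_j)(\cdot-n\tilde z_j)$ equals $u_j$ on $D'$, and
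\begin{equation}\label{transplant}
\frac1{\eps_j}\av{W_{\delta_j}(U_j)-W_{\delta_j}(g_j)}+\int_0^\infty(Q_r(U_j)-Q_r(g_j))\dl r\le\oo .
\end{equation}
\end{lemma}

\begin{proof}
We omit $j$. Let $\chi=\zeta\varphi$, and let $\mathcal B$ be the symmetric bilinear form of the non-local term on $\Omega_j\times\Omega_j$. By \eqref{tail}, $\|\chi\|_{L^1}\le C$. By \eqref{cut}, $\|\chi\|_{L^1}+\|\chi\|_{L^2}^2=\oo$. Comparing $u$ with $u-\chi=g+(\varphi-\chi)$ gives
\[
2\mathcal B(g,\chi)+2\mathcal B(\varphi-\chi,\chi)+\mathcal B(\chi,\chi)+\frac1\eps\int_D\big(W_\delta(u)-W_\delta(u-\chi)\big)\le\oo .
\]
The integrand of $\mathcal B(\varphi-\chi,\chi)$ vanishes if both points are in $D'$ or both are outside $D$. The seam contributes $\oo$, by \eqref{cut}. By \eqref{tail}, the pairs with $|x-x'|\ge1/4$ contribute at most $C\|\varphi\|^2_{L^2(D)}+C\|\chi\|_{L^1}=\oo$ in absolute value. On $D'$ we have $u=g+\chi$ and $u-\chi=g$, and on $D\setminus D'$ we use \eqref{layer}. Hence
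\[
2\mathcal B(g,\chi)+\mathcal B(\chi,\chi)+\frac1\eps\int_D\big(W_\delta(g+\chi)-W_\delta(g)\big)\le\oo .
\]
Since $g$ is bounded, replacing $\Omega_j$ by $\R^2$ in $\mathcal B$ changes the left-hand side by $\oo$. The resulting expression is $|\tilde z|$ times the left-hand side of \eqref{transplant}, up to $\sum_{n\ne0}\mathcal B(\chi,\chi(\cdot-n\tilde z))$. This sum is $O(\|\chi\|^2_{L^1})=\oo$.
\end{proof}

\subsection{Proof of the dissociation law}

We apply Lemma \ref{lem:transplant} twice. The first application, with accuracy $o(|\log\eps|)$, produces fine windows at a mesoscopic scale. The second, with accuracy $o(1)$, allows us to use Theorem \ref{thm:straight}.

\begin{proof}[Proof of Theorem \ref{thm:curved}]
\textit{Step 1. Blow-up.} Suppose that \eqref{concl} fails for some $i$. Then there are $\kappa_0>0$ and a sequence $\eps\to0$ along which the sets $\Sigma_\eps\subset\Sigma$ where the infimum exceeds $2\kappa_0$ have measure bounded below. Since $\mathcal H^1(\Sigma)<\infty$, we may assume that $\one_{\Sigma_\eps}$ converges weakly$^*$ to a non-zero function $\theta_0$. We may also assume that the energy densities of $u_\eps$, divided by $|\log\eps|$, converge to a finite measure.

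Up to a null set, $\Sigma$ is a countable union of Borel subsets of $C^1$ curves, on each of which $u^-$ is constant and $\nu_u$ is continuous. Choose such a subset $\Sigma'$ and a point $x_0\in\Sigma'$ with $\theta_0(x_0)>0$ that is a Lebesgue point of $\theta_0\one_{\Sigma'}$ along the curve. We also require that the limit measure have finite upper one-dimensional density at $x_0$, which holds $\mathcal H^1$-almost everywhere. Put $\nu=\nu_u(x_0)$. We may assume $u^-(x_0)=0$ and $e\cdot\nu>0$.

By a diagonal argument we find $\varrho_j\to0$ and a subsequence $\eps^{(j)}$, with $\varrho_j\ge1/|\log\eps^{(j)}|$, such that
\[
u_j(x)=u_{\eps^{(j)}}(x_0+\varrho_jx),\qquad \eps_j=\eps^{(j)}/\varrho_j,\qquad \delta_j=1/w_j=\delta_{\eps^{(j)}}
\]
have the following properties. First, $u_j\to Nb\one_{x\cdot\nu>0}$ in $L^1(B_4)$ and $F_{\eps_j}(u_j;B_4)\le C|\log\eps_j|$. Second, \eqref{tail} holds, because the averages of $|u|$ over balls centered at a jump point are bounded. Third, \eqref{minj} holds with $\Lambda_j=\Lambda\varrho_j|\log\eps^{(j)}|=o(|\log\eps_j|)$. Also $w_j\le\eps_j^{-\alpha'}$ for some $\alpha'<1$.

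Call a line parallel to $e$ \emph{bad} if $\cD_\nu(u_j-ib;z,\eps_jw_j)>\kappa_0$ for all its points $z\in B_2$. For large $j$, the lines through the rescaled points of $\Sigma_{\eps^{(j)}}\cap\Sigma'$ in $B_1$ are bad. So we can choose the diagonal sequence in such a way that
\begin{equation}\label{bad}
\liminf_{j\to\infty}\big|\{t\in(-\tfrac14,\tfrac14):\text{ the line $t$ is bad}\}\big|>0 .
\end{equation}

\textit{Step 2. Small excess at a mesoscopic scale.} By \eqref{W2}, $\int_{B_4}\dist^2(u_j,\cL)\le C\eps_jw_j|\log\eps_j|$. The interval $((\eps_jw_j)^{1/2},(\eps_jw_j)^{1/4})$ has logarithmic length comparable to $|\log\eps_j|$. By the energy bound, it contains a scale at which \eqref{win} holds. Thus the $u_j$ are windows for $\cV=\cL$.

Let $V_j$ be given by Proposition \ref{prop:ub} with normal $\nu$ and $\tau=1$. Apply Lemma \ref{lem:transplant} with
\[
g_j(x)=\sum_{n=0}^{N-1}V_j\Big(\frac{x-n|\log\eps_j|^{-2}\nu}{\eps_j}\Big),
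\]
and call the result $U_j$. Put $L=1/\eps_j$. The $N$ terms of $g_j$ do not interact at scales below $\frac12|\log\eps_j|^{-2}$, and $Q_r(g_j)\le C$ above that scale. Hence $M_L(g_j(\eps_j\cdot))\le C\log\log L$. By \eqref{young} and \eqref{cut}, the scales $r>1$ contribute $o(\log L)$ to \eqref{transplant}, and $Q_r(U_j)\le C\log L$ there. So $\bar U_j=U_j(\eps_j\cdot)$ satisfies $M_L(\bar U_j)\le o(\log L)$. Proposition \ref{prop:bounds} gives
\begin{equation}\label{olog}
\av{W_{\delta_j}(\bar U_j)}+\int_0^L|Q_r(\bar U_j)-\psi_r|\dl r+\int_{w_j}^LE_r\dl r=o(\log L).
\end{equation}
Fix $\alpha'<\alpha_1<\alpha_2<\alpha_3<\alpha_4<1$. By \eqref{olog} and logarithmic averaging, there are $s_j\in(L^{\alpha_1},L^{\alpha_2})$ and $H_j\in(L^{\alpha_3},L^{\alpha_4})$ for which $\bar U_j$ and its projection on $\cL$ satisfy \eqref{select}. Here we use that the squared distance from the projection is at most $Cw_j\log L$ per unit length. We also use that, by \eqref{PQ}, the scales $r<w_j$ contribute at most $C(w_j/s)^3\log L$ to $\bar E(s)$.

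Fix $\kappa>0$, and apply Lemma \ref{lem:select} to the step $(ib,(i+1)b)$. We express its conclusion in the variables of $u_j$, in which the windows have size $h_j=\eps_jH_j\le\eps_j^{1-\alpha_4}$. Since $U_j\to Nb\one_{x\cdot\nu>0}$ in measure, \eqref{slices} shows that the distance of the centers from $\{x\cdot\nu=0\}$ tends to zero in probability. Removing from $\cG_j$ a set of vanishing measure, we may assume that this holds uniformly.

Let $t_j\in\cG_j\cap(-\frac12,\frac12)$ be arbitrary, and let $z_j$ be the corresponding center. Then $B_\lambda(z_j)\subset D'$, and $U_j=u_j$ there. Therefore
\[
\tilde u_j(x)=u_j(z_j+h_jx)-ib
\]
are fine windows from $0$ to $b$, with parameter $1/H_j$. They satisfy \eqref{tail}, because the region $|x|>\lambda/h_j$ contributes $O(h_j)$. They satisfy \eqref{minj} with the constant $\Lambda_jh_j$, which tends to zero.

\textit{Step 3. Rigidity in the fine windows.} Let $\Pi_j$ be the lines given by Lemma \ref{lem:cut} for $\tilde u_j$, with normals $\tilde\nu_j\to\nu$, and let $x_j\in\Pi_j$. Given $\tau>0$, take $V_j$ from Proposition \ref{prop:ub} for the normals $\tilde\nu_j$. The functions $V_j(H_j(\cdot-x_j))$ are admissible in Lemma \ref{lem:transplant}, since $w_j\log H_j/H_j\to0$. We obtain profiles $\tilde U_j$ that equal $\tilde u_j$ on the new rectangle $D'$ and converge locally in measure to $b\one_{x\cdot\nu>0}$. By \eqref{transplant} and Theorem \ref{thm:straight}(1),
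\[
\limsup_{j\to\infty}\big(\cR_{\delta_j}(\tilde U_j(\cdot/H_j))-c_{\delta_j}(\tilde\nu_j)\big)\le\tau .
\]
By a diagonal argument we may take $\tau=0$, and Theorem \ref{thm:straight}(2) applies. On all lines parallel to $e$, except a vanishing fraction, it gives a point $z$ with $\cD_\nu(\tilde U_j;z,w_j/H_j)=o(1)$. The second term in that statement, and the convergence in measure of $\tilde U_j$, show that $z\cdot\nu\to0$ in probability. So for most of the lines with $|t|<1/2$ we have $B_\lambda(z)\subset D'$. Since $w_j/H_j\to0$, we can then replace $\tilde U_j$ by $\tilde u_j$ in $\cD_\nu$.

Returning to $u_j$, we have shown that the fraction of bad lines in $(t_j-h_j/2,t_j+h_j/2)$ tends to zero. As $t_j$ was arbitrary, this holds uniformly on $\cG_j\cap(-\frac12,\frac12)$. The rest of $(-\frac12,\frac12)$ has measure at most $11\kappa+o(1)$. Integrating the fraction over $t_j\in(-\frac12,\frac12)$, we find that the measure in \eqref{bad} is at most $11\kappa+o(1)$. For small $\kappa$ this is a contradiction.
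\end{proof}

\section{Stability of the Shockley splitting}\label{sec:fcc}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
\textit{The scalar model.} Here $\psi(p,n)=4p^2|n|$ and $X(p,\nu)=4p^2\nu$. The steps are the pairs of consecutive wells, and they determine $\Phi$. For wells $p<q$ that are not consecutive, the sum of the squared gaps between them is at most $\theta(q-p)^2$, with $\theta=\max\{b_1,b_2\}<1$. This is the required inequality.

\textit{The fcc plane.} By homogeneity we may assume $|b_1|=|b_2|=1$, so that $|b|^2=3$. Since $X(p,\nu)\cdot n\le\psi(p,n)$, we have $|X(p,\nu)|\le a_1|p|^2$. The inequality of Definition \ref{def:stable} holds, with $\theta=a_1/(2a_0)$, for every pair such that
\begin{equation}\label{half}
|\Phi(q)-\Phi(p)|\le\tfrac12a_1|q-p|^2 .
\end{equation}

For $\cV=\cL$ take $\Phi(p)=X(b,\nu)\,(p\cdot b)/|b|^2$. Every $p\in\cL\setminus\{\pm b\}$ satisfies $|p\cdot b|\le|p|^2/2$. This is checked directly for $|p|^2=3$ and $|p|^2=9$, and it follows from the Cauchy--Schwarz inequality for $|p|^2\ge12$. So \eqref{half} holds.

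For $\cV=\cL\cup S$ let $e_1=b_1$, $e_2=-b_2$, $e_3=b_2-b_1$. These are unit vectors with sum zero. Every well can be written uniquely as $\sum n_ie_i$, with integers $n_i$ and $\sum n_i\in\{0,1\}$. Set
\[
\Phi\Big(\sum n_ie_i\Big)=n_1X(b_1,\nu)-n_2X(b_2,\nu),
\]
which has the correct increments along steps. A difference of wells is $p=\sum n_ie_i$ with $|\sum n_i|\le1$, and $|p|^2=\frac32\sum n_i^2-\frac12(\sum n_i)^2$. For \eqref{half} it suffices that $|n_1|+|n_2|\le|p|^2/2$. With $h=n_1^2+n_2^2$ we have $|n_1|+|n_2|\le\min\{h,\sqrt{2h}\}$.
\begin{itemize}
\item If $n_3\ne0$, then $|p|^2/2\ge(3h+2)/4\ge\min\{h,\sqrt{2h}\}$.
\item If $n_3=0$ and $h\ge5$, then $|p|^2/2\ge(3h-1)/4\ge\sqrt{2h}$.
\end{itemize}
The remaining non-zero differences are $\pm b_1$ and $\pm b_2$, which come from steps, and $\pm b$. For the latter and $|n|=1$,
\[
|(X(b_1,\nu)+X(b_2,\nu))\cdot n|\le\psi(b_1,n)+\psi(b_2,n)=\psi(b,n)-k(n).
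\]
Moreover $2k(n)=\psi(b_1+b_2,n)-\psi(b_1-b_2,n)\ge3a_0-a_1>0$. Increasing $\theta$ if necessary, we obtain stability.

\textit{Isotropic elasticity.} Let $\eta=\nu_{\rm P}/(1-\nu_{\rm P})$. The kernel of isotropic elasticity (see \cite{KCO,CG}), normalized so that a screw dislocation has line tension $\mu|b|^2/(4\pi)$, and its line-tension matrix are
\[
\Gamma(\xi)=\frac\mu{16\pi}\big((1-\eta)I+3\eta\,\xi\otimes\xi\big),\qquad A(n)=\frac\mu{4\pi}\big(I+\eta\,n\otimes n\big),\qquad |\xi|=|n|=1 .
\]
For $\nu_{\rm P}\in(-1,\frac12)$ we have $\eta\in(-\frac12,1)$. So $\Gamma$ is positive definite, and the ratio of the larger to the smaller eigenvalue of $A$ is less than $2$. If $b$ forms the angle $\beta$ with the line, the partials form the angles $\beta\pm\pi/6$. Therefore
\[
k(\nu)=\frac{\mu|b_1|^2}{2\pi}\Big(\frac12+\eta\sin\big(\beta+\tfrac\pi6\big)\sin\big(\beta-\tfrac\pi6\big)\Big)=\frac{\mu|b_1|^2}{8\pi}\big(2+\eta-2\eta\cos2\beta\big).
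\]
Dividing by $\gamma=\delta/\eps$ gives \eqref{HL}.
\end{proof}

\section*{Use of AI}
This paper, including its proofs, was written by Claude (Anthropic).

\end{document}
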